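\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}
\newtheorem{Def}[Thm]{Definition}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\ov}{\overline}
\newenvironment{Proof}{\par\noindent{\em Proof:\/}}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}
\begin{center}
\textbf{\Large Flat Spectra: No Quantum Chan--Yeung Theorem}\\[5mm]
Claude. Autonomous unpublished manuscript
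\end{center}

\begin{abstract}
We study multipartite quantum states all of whose marginals are multiples of projections. By theorems of Chan and Yeung, their classical counterparts decide the validity of every linear inequality for the Shannon entropy. We show that this fails for the von Neumann entropy of seven or more parties. An entropic Bell inequality between overlapping subsystems holds for all flat states, hence for all stabilizer, classical and static holographic entropy vectors, and an explicit state violates it by $0.19$ bits. The obstruction is robust: every state whose entropies approximate those of $N$ copies of the example has a marginal whose max- and min-entropy differ by $N/100$ or more.
\end{abstract}

\section{Introduction}

In this introduction we recall why flat distributions suffice for the study of the Shannon entropy, and what is known about the corresponding quantum question. The results are outlined in Section~\ref{sec:overview}.

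\subsection{Entropy cones and flat spectra}

All Hilbert spaces are finite-dimensional and logarithms have base two. For a density matrix $\rho$ of $n$ parties and a set $T$ of parties, let $\rho_T$ be the marginal and $S(T):=-\tr\rho_T\log\rho_T$ its von Neumann entropy. The numbers $S(T)$ form the \emph{entropy vector} $s(\rho)$. The closed convex cone generated by all entropy vectors is the \emph{quantum entropy cone} $\cQ_n$. For $n\leq3$ it is cut out by strong subadditivity and weak monotonicity \cite{Pippenger}. No description is known for larger $n$.

The classical cone is not known either, but it has a combinatorial model. A distribution is \emph{quasi-uniform} if each of its marginals is uniform on its support. Quasi-uniform distributions generate the classical entropy cone \cite{Chan}, and even those built from cosets in finite groups do \cite{ChanYeung}. Every question about linear inequalities for the Shannon entropy is therefore a question about counting.

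Is the von Neumann entropy governed in the same way by dimensions of subspaces? We call $\rho$ \emph{flat} if every marginal, including $\rho$ itself, is a multiple of a projection. Let $\cF_n$ be the closed convex cone generated by the entropy vectors of flat states. The question is whether
\begin{equation}\label{eq:question}
\cF_n\;=\;\cQ_n\,.
\end{equation}
There is evidence in favor of (\ref{eq:question}).
\begin{itemize}
\item It holds for $n\leq3$, because stabilizer states are flat and realize all extreme rays of $\cQ_3$, see \cite{Pippenger,LMRW}.
\item For all $n$ the cone $\cF_n$ contains the classical cone and the stabilizer cone. The latter contains the min-cut entropy vectors of static holography \cite{HNQTWY}.
\item Fanizza \cite{Fanizza} and Sun \cite{Sun} have shown that quantum states can violate balanced inequalities of the Shannon entropy. This happens already for purifications of classical distributions, whose entropy vectors lie in $\cF_n$.
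\end{itemize}

The classical theorem is proved by restricting many copies of a distribution to a type class. A quantum substitute for this step was conjectured by Dutil \cite{Dutil} and, in a one-shot form, by Drescher and Fawzi \cite{DrescherFawzi}. Collins \cite{Collins} has disproved these conjectures. For a certain state $\rho$ of three qubits, no state near $\rho^{\otimes N}$ has marginals of the expected purity. This rules out a method of proof but does not decide (\ref{eq:question}), since a flat state with the right entropies need not resemble $\rho^{\otimes N}$ at all. Indeed, the entropy vector of that example lies in $\cQ_3=\cF_3$. To our knowledge, no linear inequality separating $\cF_n$ from $\cQ_n$ was known for any $n$.

\subsection{Overview of our results}\label{sec:overview}

We prove that (\ref{eq:question}) is false for all $n\geq7$. To allow for approximate flatness we use the R\'enyi entropies
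\[
S_{1/2}(T):=2\log\tr\sqrt{\rho_T}\,,\qquad
S_2(T):=-\log\tr\rho_T^2\,,\qquad
S_\infty(T):=-\log\|\rho_T\|\,,
\]
where $\|\cdot\|$ is the operator norm. The first is the max-entropy and the last is the min-entropy. All three are additive under tensor products, and
\begin{equation}\label{eq:order}
S_\infty(T)\;\leq\;S_2(T)\;\leq\;S(T)\;\leq\;S_{1/2}(T)\;\leq\;\log\operatorname{rank}\rho_T\,.
\end{equation}
The \emph{spread}
\[
\Delta(\rho)\;:=\;\max_T\big(S_{1/2}(T)-S_\infty(T)\big)
\]
vanishes exactly on flat states. Differences of this kind were used for bipartite states in \cite{HaydenWinter}.

Let the systems of a pure state be divided into two groups $A$ and $B$, and let $X_0,X_2\subset A$ and $X_1,X_3\subset B$ be sets of systems, which may overlap. With the mutual information $I(X:Y):=S(X)+S(Y)-S(XY)$, our inequality reads
\begin{multline}\label{eq:bell}
I(X_0:X_1)+I(X_1:X_2)+I(X_2:X_3)-I(X_0:X_3)\\
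\leq\;I(X_1:A)+I(X_2:B)\,.
\end{multline}
We establish two facts about it.
\begin{itemize}
\item In Section~\ref{sec:inequality} we prove that (\ref{eq:bell}) holds for every pure state up to an error of $16\Delta$, whatever the dimensions. In particular it holds for flat states.
\item In Section~\ref{sec:kaleidoscope} we construct a pure state of eight systems, each of dimension at most $16$, which violates (\ref{eq:bell}) by more than $0.19$.
\end{itemize}
Discarding one system gives the separation for seven parties, which is Theorem~\ref{thm:main}. In Section~\ref{sec:general} we determine exactly which values of the four underlying information distances are compatible with flatness. In Section~\ref{sec:chains} we show that the factor by which inequalities of flat states can fail grows at least linearly with the number of parties.

We do not decide (\ref{eq:question}) for $n=4,5,6$. Since (\ref{eq:bell}) fails for some states, it also does not answer Pippenger's question whether $\cQ_n$ obeys inequalities beyond the basic ones.

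\section{An information distance and some remarks}\label{sec:distance}

We rewrite (\ref{eq:bell}) as a statement about the sides of a quadrilateral and we comment on its predecessors.

In this section and the next, $\psi$ is a unit vector of finitely many systems, divided into two groups $A$ and $B$. Juxtaposition of sets denotes their union. A bar denotes the complement \emph{within the group}, so $\ov X=A\setminus X$ for $X\subset A$ and $\ov Y=B\setminus Y$ for $Y\subset B$.

\begin{Def}
The \emph{distance} between $X\subset A$ and $Y\subset B$ is
\[
d(X,Y)\;=\;d(Y,X)\;:=\;\tfrac12\big(I(X:B)+I(Y:A)\big)-I(X:Y)\,.
\]
The \emph{defect} of $X_0,X_2\subset A$ and $X_1,X_3\subset B$ is
\[
\beta\;:=\;d(X_0,X_3)-d(X_0,X_1)-d(X_1,X_2)-d(X_2,X_3)\,.
\]
\end{Def}

The distance is non-negative by monotonicity of the mutual information, and (\ref{eq:bell}) is the inequality $\beta\leq0$. Complementary marginals of a pure state have the same non-zero spectrum. Hence $I(X:B)=S(X)+S(A)-S(\ov X)$ and $I(Y:A)=S(Y)+S(A)-S(\ov Y)$, which gives
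\begin{equation}\label{eq:d}
d(X,Y)\;=\;S(XY)+S(A)-\tfrac12\big(S(X)+S(\ov X)+S(Y)+S(\ov Y)\big)
\end{equation}
and
\begin{align}
\beta\;=\;{}&S(X_0X_3)+S(X_1)+S(\ov X_1)+S(X_2)+S(\ov X_2)\nonumber\\
&-S(X_0X_1)-S(X_1X_2)-S(X_2X_3)-2S(A)\,.\label{eq:beta}
\end{align}

\begin{Exa}[One Bell pair]\label{exa:pair}
Let a system $u\in A$ and a system $v\in B$ share a maximally entangled pair of qubits, all other systems being trivial. This state is flat. By (\ref{eq:d}) we have $d(X,Y)=1$ if exactly one of $u\in X$ and $v\in Y$ holds, and $d(X,Y)=0$ otherwise.
\end{Exa}

\begin{Rem}
If the $X_j$ are read as random variables and the right-hand side of (\ref{eq:bell}) as $H(X_1)+H(X_2)$, one obtains the entropic Bell inequality of Braunstein and Caves \cite{BraunsteinCaves}. Its quadrilateral form is due to Schumacher \cite{Schumacher}. Both papers show that spin measurements on an entangled pair violate it. These measurements are incompatible, so the violation is not yet a statement about the marginals of a single state. Lemma~\ref{lem:keys} will turn it into one.
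\end{Rem}

\begin{Rem}
The operator Schmidt rank is submultiplicative under products of bipartite operators, whereas the corresponding entropy is not subadditive, see \cite{Nielsen}. The next section refines the first of these facts. A plain count of Schmidt terms would lose the mutual informations $I(X_1:\ov X_1)$ and $I(X_2:\ov X_2)$, which we cannot afford. The resulting inequality mixes several orders of the R\'enyi entropy. This is unavoidable: for a single order other than $0$ and $1$, non-negativity is the only homogeneous linear constraint \cite{LMW}.
\end{Rem}

\section{A quadrilateral inequality for R\'enyi entropies}\label{sec:inequality}

We view the state as a matrix $\Psi$ between the two groups. If the state is flat, then $\Psi\Psi^*\Psi$ is a multiple of $\Psi$. We decompose the three factors along three sides of the quadrilateral and obtain a decomposition along the fourth.

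Fix an orthonormal basis of each system. The coefficients of $\psi$ form a matrix $\Psi$ whose rows are indexed by the product basis of $A$ and whose columns are indexed by that of $B$. We call this an \emph{$A\times B$ matrix}, and we use the same language for subsets. Then $\Psi\Psi^*=\rho_A$, and $\Psi^*\Psi$ is the transpose $\rho_B^\top$. If $u$ is an $X\times Y$ matrix and $v$ is an $\ov X\times\ov Y$ matrix, then $u\otimes v$ is an $A\times B$ matrix, with the tensor factors put in their places. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm and abbreviate
\[
\lambda(T)\;:=\;\|\rho_T\|\,,\qquad t(T)\;:=\;\tr\sqrt{\rho_T}\,.
\]

\begin{Lem}\label{lem:schmidt}
Let $X\subset A$ and $Y\subset B$. Below, the $u_k$ are $X\times Y$ matrices and the $v_k$ are $\ov X\times\ov Y$ matrices.
\begin{enumerate}
\item[a)] There is a decomposition $\Psi=\sum_ku_k\otimes v_k$ such that
\[\textstyle
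\sum_k\|u_k\|_2^2\;=\;\sum_k\|v_k\|_2^2\;=\;t(XY)\,.
\]
\item[b)] Every matrix $M=\sum_ku_k\otimes v_k$ satisfies
\[\textstyle
|\tr\Psi^*M|^2\;\leq\;\lambda(XY)\,\sum_k\|u_k\|_2^2\,\sum_k\|v_k\|_2^2\,.
\]
\end{enumerate}
\end{Lem}
\begin{Proof}
The identification of matrices with vectors preserves scalar products, and it takes $u\otimes v$ to a product vector for the bipartition into $XY$ and $\ov X\,\ov Y$. Write the Schmidt decomposition of $\psi$ for this bipartition as $\sum_k\mu_k\,e_k\otimes f_k$. Then $\sum_k\mu_k=t(XY)$, and a) holds with $u_k=\sqrt{\mu_k}\,e_k$ and $v_k=\sqrt{\mu_k}\,f_k$. The largest Schmidt coefficient is $\lambda(XY)^{1/2}$, so
\[
|\tr\Psi^*(u\otimes v)|\;\leq\;\lambda(XY)^{1/2}\,\|u\|_2\,\|v\|_2
\]
for all $u$ and $v$. Summation and the Cauchy--Schwarz inequality give b).
\end{Proof}

The next lemma trades a trace for an operator norm, at the price of a small part of the state.

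\begin{Lem}\label{lem:cutoff}
Let $\alpha\neq0$ be positive semi-definite, let $\tau$ be a density matrix on the same space and let $\eta>0$. There is a projection $P$ such that
\[
\|P\alpha P\|\;\leq\;\|\tau\|\,\tr(\alpha)/\eta
\qquad\text{and}\qquad
\tr\tau(\id-P)\;\leq\;\eta\,.
\]
\end{Lem}
\begin{Proof}
Let $P$ be the spectral projection of $\alpha$ for the eigenvalues not exceeding $\|\tau\|\tr(\alpha)/\eta$. At most $\eta/\|\tau\|$ eigenvalues, counted with multiplicity, are larger. So $\tr\tau(\id-P)\leq\|\tau\|\operatorname{rank}(\id-P)\leq\eta$.
\end{Proof}

\begin{Thm}\label{thm:renyi}
For every pure state and all $X_0,X_2\subset A$ and $X_1,X_3\subset B$ we have
\begin{multline}\label{eq:renyi}
S_\infty(X_0X_3)+S_\infty(X_1)+S_\infty(\ov X_1)+S_\infty(X_2)+S_\infty(\ov X_2)+8S_\infty(A)\\
\leq\;S_{1/2}(X_0X_1)+S_{1/2}(X_1X_2)+S_{1/2}(X_2X_3)+10S_2(A)\,.
\end{multline}
\end{Thm}
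\begin{Proof}
Lemma~\ref{lem:schmidt}~a) provides three decompositions
\[\textstyle
\Psi\;=\;\sum_ia_i\otimes a_i'\;=\;\sum_jb_j\otimes b_j'\;=\;\sum_kc_k\otimes c_k'\,,
\]
where the $a_i$ are $X_0\times X_1$ matrices, the $b_j$ are $X_2\times X_1$ matrices and the $c_k$ are $X_2\times X_3$ matrices. We put
\[\textstyle
\alpha:=\sum_ia_i^*a_i\,,\quad
\alpha':=\sum_i{a_i'}^*a_i'\,,\quad
\gamma:=\sum_kc_kc_k^*\,,\quad
\gamma':=\sum_kc_k'{c_k'}^*\,.
\]
These positive semi-definite matrices act on $X_1$, $\ov X_1$, $X_2$ and $\ov X_2$, in this order. The first two have trace $t(X_0X_1)$ and the last two have trace $t(X_2X_3)$. Let
\[
q\;:=\;\tr\rho_A^2\,,\qquad
\eta\;:=\;\frac{q^2}{32\,\lambda(A)^2}\,,\qquad
t\;:=\;t(X_0X_1)\,t(X_1X_2)\,t(X_2X_3)\,.
\]
We apply Lemma~\ref{lem:cutoff} with this $\eta$ to the pairs
\[
(\alpha,\rho_{X_1}^\top)\,,\qquad(\alpha',\rho_{\ov X_1}^\top)\,,\qquad
(\gamma,\rho_{X_2})\,,\qquad(\gamma',\rho_{\ov X_2})
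\]
and obtain projections $P$, $P'$, $Q$ and $Q'$. Define
\[
\Psi_1\;:=\;\Psi\,(P\otimes P')\,,\qquad
\Psi_2\;:=\;(Q\otimes Q')\,\Psi\,,\qquad
M\;:=\;\Psi_1\Psi^*\Psi_2\,.
\]

We first bound $|\tr\Psi^*M|$ from below. Since
$\id-P\otimes P'\leq(\id-P)\otimes\id+\id\otimes(\id-P')$, we have
\[
\|\Psi-\Psi_1\|_2^2\;=\;\tr\rho_B^\top(\id-P\otimes P')\;\leq\;2\eta\,.
\]
In the same way $\|\Psi-\Psi_2\|_2^2=\tr\rho_A(\id-Q\otimes Q')\leq2\eta$. The matrices $\Psi$ and $\Psi_2$ have operator norm at most $\lambda(A)^{1/2}$. So the identity
\[
M-\Psi\Psi^*\Psi\;=\;(\Psi_1-\Psi)\Psi^*\Psi_2+\Psi\Psi^*(\Psi_2-\Psi)
\]
shows $\|M-\Psi\Psi^*\Psi\|_2\leq2\lambda(A)\sqrt{2\eta}=q/2$. As $\|\Psi\|_2=1$ and $\tr\Psi^*\Psi\Psi^*\Psi=q$, it follows that
\begin{equation}\label{eq:lower}
|\tr\Psi^*M|\;\geq\;q/2\,.
\end{equation}

For the upper bound we insert the first decomposition into $\Psi_1$, the second into $\Psi^*$ and the third into $\Psi_2$. Adjacent factors split their common index in the same way, so
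\[
M\;=\;\sum_{i,j,k}\big(a_iPb_j^*Qc_k\big)\otimes\big(a_i'P'{b_j'}^*Q'c_k'\big)\,.
\]
The left tensor factors are $X_0\times X_3$ matrices. They satisfy
\begin{align*}
\sum_{i,j,k}\|a_iPb_j^*Qc_k\|_2^2
&\;=\;\sum_j\tr\big(b_j\,P\alpha P\,b_j^*\,Q\gamma Q\big)\\
&\;\leq\;\|P\alpha P\|\,\|Q\gamma Q\|\sum_j\|b_j\|_2^2
\;\leq\;t\,\lambda(X_1)\,\lambda(X_2)/\eta^2\,.
\end{align*}
The same computation bounds the sum for the right tensor factors by $t\,\lambda(\ov X_1)\lambda(\ov X_2)/\eta^2$. Now Lemma~\ref{lem:schmidt}~b) and (\ref{eq:lower}) give
\[
q^2/4\;\leq\;\lambda(X_0X_3)\,\lambda(X_1)\,\lambda(\ov X_1)\,\lambda(X_2)\,\lambda(\ov X_2)\;t^2\,\eta^{-4}\,.
\]
Here $\eta^{-4}=2^{20}\lambda(A)^8q^{-8}$. Taking logarithms we obtain (\ref{eq:renyi}) with an additional constant $22$ on the right-hand side.

This weaker inequality holds for every pure state. We apply it to $\psi^{\otimes N}$, divide by $N$ and let $N\to\infty$. By additivity of the R\'enyi entropies, the result is (\ref{eq:renyi}).
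\end{Proof}

\begin{Cor}\label{cor:spread}
Every pure state satisfies $\beta\leq16\Delta$. In particular, flat pure states satisfy (\ref{eq:bell}).
\end{Cor}
\begin{Proof}
By (\ref{eq:order}) we have $S_\infty(T)\geq S(T)-\Delta$ and $S_{1/2}(T)\leq S(T)+\Delta$ for all $T$, and $S_2(A)\leq S(A)$. The coefficients of $S_\infty$ in (\ref{eq:renyi}) sum to $13$ and those of $S_{1/2}$ sum to $3$. Comparison with (\ref{eq:beta}) proves the claim.
\end{Proof}

\section{Cones of flat states}\label{sec:cones}

In Section~\ref{sec:general} we enlarge $\cF_n$ by the asymptotically flat entropy vectors and we compute the image of both cones under the four distances. In Section~\ref{sec:kaleidoscope} we construct a state outside this image.

\subsection{Asymptotically flat entropy vectors}\label{sec:general}

Typical subspaces produce states that are flat only to leading order. The following cone accounts for them.

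\begin{Def}
Consider the closed convex cone generated by the pairs $(s(\rho),\Delta(\rho))$, where $\rho$ ranges over all states of $n$ parties. The cone $\cA_n$ of \emph{asymptotically flat} vectors consists of those $s$ for which $(s,0)$ belongs to it.
\end{Def}

Clearly $\cF_n\subset\cA_n\subset\cQ_n$. If states $\rho_k$ and numbers $N_k>0$ satisfy $s(\rho_k)/N_k\to s$ and $\Delta(\rho_k)/N_k\to0$, then $s\in\cA_n$. Adding a purifying party, merging parties and discarding parties act linearly on entropy vectors and do not increase the spread. So these operations respect the cones $\cF_n$ and $\cA_n$. The usual typicality argument supplies many further members; see \cite{DrescherFawzi} for smoothing in commuting cases.

\begin{Pro}\label{pro:commuting}
If the marginals $\rho_T\otimes\id$ of a state $\rho$, including $\rho$ itself, commute pairwise, then $s(\rho)\in\cA_n$.
\end{Pro}
\begin{Proof}
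Fix $\epsilon>0$. Let $\Pi_T$ be the spectral projection of $\rho_T^{\otimes N}$ for the eigenvalues between $2^{-N(S(T)+\epsilon)}$ and $2^{-N(S(T)-\epsilon)}$. Its rank is at most $2^{N(S(T)+\epsilon)}$. The projections $\Pi_T\otimes\id$ commute with each other and with $\rho^{\otimes N}$. By the law of large numbers their product $\Pi$ satisfies $p:=\tr\Pi\rho^{\otimes N}\geq1/2$ for large $N$. The state $\tau:=\Pi\rho^{\otimes N}/p$ obeys $\tau\leq2(\Pi_T\otimes\id)\rho^{\otimes N}$, hence
\[
\tau_T\;\leq\;2^{1-N(S(T)-\epsilon)}\,\Pi_T\,.
\]
By (\ref{eq:order}), the min-entropy, von Neumann entropy and max-entropy of $\tau_T$ all lie between $N(S(T)-\epsilon)-1$ and $N(S(T)+\epsilon)$. We divide by $N$ and let $N\to\infty$ and then $\epsilon\to0$.
\end{Proof}

We now specialize to eight systems, in the groups
\[
A\;=\;\{F,K_0,K_2,E\}\,,\qquad B\;=\;\{F',K_1,K_3,E'\}\,,
\]
and to the sets
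\[
X_0=FK_0\,,\qquad X_1=F'K_1\,,\qquad X_2=FK_2\,,\qquad X_3=F'K_3\,.
\]
We identify seven parties with the systems other than $E'$, and we let $E'$ purify their state $\rho$. The purification has the same spread as $\rho$. If the entropy of each set containing $E'$ is replaced by that of its complement among all eight systems, then (\ref{eq:d}) makes
\[
D\;:=\;\big(d(X_0,X_1),\,d(X_1,X_2),\,d(X_2,X_3),\,d(X_0,X_3)\big)
\]
a linear function of $s(\rho)$. The same is true of $\beta$, and Corollary~\ref{cor:spread} says that
\begin{equation}\label{eq:seven}
\beta(s(\rho))\;\leq\;16\,\Delta(\rho)
\end{equation}
for every state $\rho$ of seven parties.

\begin{Thm}\label{thm:image}
We have $D(\cF_7)=D(\cA_7)=\cC$, where $\cC$ is the cone of non-negative vectors in $\bR^4$ in which no coordinate exceeds the sum of the other three.
\end{Thm}
\begin{Proof}
The distances are non-negative. Inequality (\ref{eq:seven}) is linear in the pair $(s,\Delta)$, so it passes to the closed convex cone generated by these pairs. Hence $\beta\leq0$ on $\cA_7$. Corollary~\ref{cor:spread} remains true if we exchange $X_0$ with $X_2$, or $X_1$ with $X_3$, or both. This gives the other three inequalities, and $D(\cA_7)\subset\cC$.

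The cone $\cC$ is generated by the polytope $\{x\in[0,1]^4\mid\sum_ix_i=2\}$, whose vertices have two entries $1$ and two entries $0$. In Example~\ref{exa:pair}, let $z_j=1$ if $X_j$ contains an end of the Bell pair and $z_j=0$ otherwise. The sixteen choices of $u$ and $v$ produce all $z\in\{0,1\}^4$, and
\[
D\;=\;\big(|z_0-z_1|,\,|z_1-z_2|,\,|z_2-z_3|,\,|z_0-z_3|\big)\,.
\]
Every vertex is of this form. So $\cC\subset D(\cF_7)\subset D(\cA_7)$.
\end{Proof}

\subsection{The kaleidoscope states}\label{sec:kaleidoscope}

We pass a qubit through a random element of a reflection group and hand out keys, each of which identifies that element up to one mirror. Whoever holds the qubit and one key has, in effect, measured the reflection in this mirror. The keys are the coset variables of \cite{ChanYeung}.

Let $G$ be a finite group of unitaries on a space $F$, with subgroups $H_j$, $j\in J$. Let $K_j$ have an orthonormal basis indexed by the left cosets of $H_j$, and let $E$ have one indexed by $G$. Then
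\begin{equation}\label{eq:isometry}
V\xi\;:=\;|G|^{-1/2}\sum_{g\in G}\;g\xi\otimes\bigotimes_{j\in J}|gH_j\rangle\otimes|g\rangle
\end{equation}
defines an isometry from $F$ to $F\otimes\bigotimes_jK_j\otimes E$. Let $\cN_j(x)$ be the marginal of $VxV^*$ on $FK_j$, and let
\[\textstyle
\cT_j(x)\;:=\;|H_j|^{-1}\sum_{k\in H_j}kxk^*\,.
\]

\begin{Lem}\label{lem:keys}
Each of the channels $\cN_j$ and $\cT_j$ is obtained from the other by applying a channel to the output.
\end{Lem}
\begin{Proof}
The partial trace over $E$ removes all terms of $VxV^*$ that involve two different group elements. Choose a representative $g_c$ of each coset $c\in G/H_j$. Then
\begin{align*}
\cN_j(x)&\;=\;\frac1{|G|}\sum_{g\in G}gxg^*\otimes|gH_j\rangle\langle gH_j|\\
&\;=\;\frac{|H_j|}{|G|}\sum_{c\in G/H_j}g_c\,\cT_j(x)\,g_c^*\otimes|c\rangle\langle c|\,.
\end{align*}
To get $\cN_j(x)$ from $\cT_j(x)$, draw $c$ uniformly, apply $g_c$ and record $c$. Conversely, read $c$, apply $g_c^*$ and discard the record.
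\end{Proof}

\begin{Def}\label{def:kaleidoscope}
Let $m\geq3$ be odd and let $\theta=\pi/\ell$ for an integer $\ell\geq2$. For $j=0,\ldots,m$ put
\[
e_j:=(\cos j\theta,\sin j\theta)^\top\in\bC^2\,,\qquad
\sigma_j:=2e_je_j^\top-\id\,,\qquad H_j:=\{\id,\sigma_j\}\,.
\]
The reflections $\sigma_j$ lie in a dihedral group of order $2\ell$. Let $V$ be the isometry (\ref{eq:isometry}) for the subgroups $H_j$ with even $j$ and for the group they generate. Its output systems $F$, $E$ and $K_j$ ($j$ even) form $A$. Let $V'$ be the corresponding isometry for odd $j$. Its output systems $F'$, $E'$ and $K_j$ ($j$ odd) form $B$. The \emph{kaleidoscope state} is
\[
\psi_{m,\theta}\;:=\;(V\otimes V')\,\Phi\,,\qquad
\Phi\;:=\;\big(|00\rangle+|11\rangle\big)/\sqrt2\,.
\]
We put $X_j:=FK_j$ for even $j$ and $X_j:=F'K_j$ for odd $j$.
\end{Def}

The state $\psi_{m,\theta}$ has $m+5$ systems. For $m=3$ the notation agrees with that of Section~\ref{sec:general}. We write $h(p):=-p\log p-(1-p)\log(1-p)$.

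\begin{Pro}\label{pro:distances}
For even $i$ and odd $j$, the state $\psi_{m,\theta}$ has
\[
d(X_i,X_j)\;=\;h\big(\sin^2((i-j)\theta)\big)\,.
\]
\end{Pro}
\begin{Proof}
Mutual information does not increase under local channels and is invariant under local isometries. By Lemma~\ref{lem:keys}, the numbers $I(X_i:X_j)$, $I(X_i:B)$ and $I(X_j:A)$ are therefore the mutual informations of the two-qubit states obtained from $\Phi$ by the channels
\[
\cT_i\otimes\cT_j\,,\qquad\cT_i\otimes{\rm id}\,,\qquad{\rm id}\otimes\cT_j\,.
\]
The channel $\cT_j$ deletes the off-diagonal entries in the real orthonormal basis $e_j,e_j^\perp$. For real unit vectors $e$ and $f$ we have $\langle e\otimes f,\Phi\rangle=\langle e,f\rangle/\sqrt2$. So the first state describes two uniform bits that differ with probability $\sin^2((i-j)\theta)$, and
\[
I(X_i:X_j)\;=\;1-h\big(\sin^2((i-j)\theta)\big)\,.
\]
Since $\Phi=(e\otimes e+e^\perp\otimes e^\perp)/\sqrt2$ for every real orthonormal basis $e,e^\perp$, each of the other two states describes two equal uniform bits. Hence $I(X_i:B)=I(X_j:A)=1$.
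\end{Proof}

\begin{Thm}\label{thm:main}
Let $\rho_\star$ be the state of seven parties obtained from $\psi_{3,\pi/16}$ by discarding $E'$. Then
\[
\beta(s(\rho_\star))\;=\;h\big(\sin^2\tfrac{3\pi}{16}\big)-3\,h\big(\sin^2\tfrac{\pi}{16}\big)\;=\;0.1916\ldots
\]
Consequently $\cF_n\subset\cA_n\subsetneq\cQ_n$ for all $n\geq7$.
\end{Thm}
\begin{Proof}
The formula follows from Proposition~\ref{pro:distances}. The two values of $h$ are $0.89161\ldots$ and $0.23332\ldots$ The sign can be checked by hand: we have $\sin^2\frac\pi{16}<\frac1{25}$ and $\frac14<\sin^2\frac{3\pi}{16}<\frac12$, while $h(\frac1{25})<\frac14$ and $h(\frac14)>\frac34$. So $s(\rho_\star)\notin\cA_7$ by Theorem~\ref{thm:image}.

For $n>7$ we add trivial parties to $\rho_\star$. Discarding these parties maps $\cA_n$ into $\cA_7$, so the enlarged entropy vector does not lie in $\cA_n$.
\end{Proof}

In this example $\sigma_0$ is the Pauli matrix $Z$ and $\sigma_2$ is the Hadamard matrix. Both reflection groups have order $16$, and the systems on each side have dimensions $2$, $8$, $8$ and $16$. The separation has a quantitative form.

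\begin{Cor}\label{cor:quantitative}
Let $N>0$ and let $\tau$ be a state of seven parties of arbitrary dimensions. If every coordinate of $s(\tau)$ is within $0.003\,N$ of the corresponding coordinate of $N\,s(\rho_\star)$, then $\Delta(\tau)\geq N/100$.
\end{Cor}
\begin{Proof}
The absolute values of the coefficients in (\ref{eq:beta}) sum to $10$. So $\beta(s(\tau))\geq0.19\,N-0.03\,N$, and (\ref{eq:seven}) gives the claim.
\end{Proof}

We close the section with two comments.

\begin{Rem}
\begin{enumerate}
\item[a)] Corollary~\ref{cor:quantitative} and the theorem of \cite{Collins} concern different requirements. The latter needs only three parties and only upper bounds on purities, and it excludes states near the tensor power. The former bounds the spectra from both sides, and it excludes all states with the right entropies.
\item[b)] The vector $s(\rho_\star)$ is not a limit of non-negative combinations of entropy vectors of classical states, stabilizer states and states with commuting marginals. This remains true if we first purify these states and redistribute their systems among the parties in any way. Both claims follow from Proposition~\ref{pro:commuting} and the paragraph before it. In particular, a linear inequality verified on all these classes, and on all flat states, can still be false for the von Neumann entropy.
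\end{enumerate}
\end{Rem}

\section{Longer chains}\label{sec:chains}

We now ask by what factor an inequality of flat states can fail. As for the chained Bell inequalities in \cite{BraunsteinCaves2}, the discrepancy increases when the quadrilateral is replaced by a longer polygon.

Let $m\geq3$ be odd. We use the $m+5$ systems and the sets $X_0,\ldots,X_m$ of Definition~\ref{def:kaleidoscope}. With $E'$ as the purifying system, the distances are linear functions of the entropy vector of $m+4$ parties.

\begin{Thm}\label{thm:chain}
The inequality
\begin{equation}\label{eq:chain}
d(X_0,X_m)\;\leq\;C\,\sum_{j=1}^md(X_{j-1},X_j)
\end{equation}
holds on $\cA_{m+4}$ with $C=1$. On $\cQ_{m+4}$ it fails for every $C<m$.
\end{Thm}
\begin{Proof}
For odd $j\leq m-2$ we apply Corollary~\ref{cor:spread} to the sets $X_0,X_{j+1}\subset A$ and $X_j,X_{j+2}\subset B$. This gives, for every state,
\[
d(X_0,X_{j+2})\;\leq\;d(X_0,X_j)+d(X_j,X_{j+1})+d(X_{j+1},X_{j+2})+16\Delta\,.
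\]
The sum of these $(m-1)/2$ inequalities is (\ref{eq:chain}) with $C=1$ and with an error term $8(m-1)\Delta$. It is linear in $(s,\Delta)$, so the first claim follows as in Theorem~\ref{thm:image}.

By Proposition~\ref{pro:distances}, the state $\psi_{m,\theta}$ satisfies (\ref{eq:chain}) only if
\[
C\;\geq\;\frac{h(\sin^2m\theta)}{m\,h(\sin^2\theta)}\,.
\]
We let $\theta=\pi/\ell$ tend to zero. Since $h(p)=(1+o(1))\,p\log(1/p)$ as $p\to0$, the right-hand side converges to $m$.
\end{Proof}

\end{document}
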